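# The folding transition of the non-directed polymer and the exponent d/(2d+4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study, at fixed temperature, the simple random walk on $\mathbb Z^d$, $d\ge2$, that collects a reward $\beta\omega_x-h$ once at each site of its range. For i.i.d. disorder with more than $d$ moments we prove a sharp transition at a point $h_c>0$. Below $h_c$ the range grows linearly. Above $h_c$ it is asymptotically the Donsker–Varadhan ball, whose radius has order $N^{1/(d+2)}$. For bounded disorder, the end-to-end exponent and the free-energy fluctuation exponent both equal $d/(2d+4)$ for every $h>h_c$. When $d\ge3$, the ball lies far from the origin, at a place selected by the environment, and $\log Z_N$ has Gumbel fluctuations. We also disprove an end-to-end exponent predicted by Torri and Wei.

## 1. Introduction

Let $S$ be simple random walk on $\mathbb Z^d$, $d\ge2$, started at $0$, with law $\mathbf P$ and range $R_N=\{S_0,\dots,S_N\}$. Write $|x|$ for the $\ell^1$ norm and $M_N=\max_{n\le N}|S_n|$. Let $(\omega_x)$ be i.i.d. under $\mathbb P$, with mean $0$ and variance $1$. Put $V_x=\beta\omega_x-h$, and write $f(A)=\sum_{x\in A}f_x$. The non-directed polymer is
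$$d\mathbf P_N=Z_N^{-1}e^{V(R_N)}\,d\mathbf P,\qquad Z_N=\mathbf E\,e^{V(R_N)}.$$

Let $\lambda_*$ be the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in a ball of volume one. For $h>0$ set
$$v=\Big(\frac{2\lambda_*N}{dh}\Big)^{d/(d+2)},\qquad \chi_N=\min_{s>0}\big(N\lambda_*s^{-2/d}+hs\big)=\frac{d+2}2\,hv .$$
Let $r\asymp N^{1/(d+2)}$ be the radius of a Euclidean ball of volume $v$. Let $B_z$ be the set of lattice points in the Euclidean ball with centre $z$ and radius $r$.

### Previous results

- **No disorder.** Donsker and Varadhan [DV] proved $\log Z_N\sim-\chi_N$. The range is a ball of radius $r$, so $M_N\asymp N^{1/(d+2)}$. This is due to Bolthausen [Bol] for $d=2$, and to Berestycki–Cerf [BC] and Ding–Fukushima–Sun–Xu [DFSX] for $d\ge3$.
- **Dimension one.** The phase diagram was found in [BHTW]. Bouchot [Bou] found the position of the folded range and the fluctuations of $\log Z_N$ at fixed $\beta,h>0$. There, disorder does not change the end-to-end exponent.
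- **Dimension $d\ge2$.** Huang [Hu] treated a weak-coupling limit. Berger–Torri–Wei [BTW] and Torri–Wei [TW] treated tail exponents $\alpha<d$. For such tails and fixed $\beta,h$, a few sites dominate and $\log Z_N\gg N$. Torri and Wei obtain $\log Z_N\sim-\chi_N$ in regimes where $\beta$ or $\beta/h$ vanishes polynomially.

Torri and Wei describe the case $\alpha>d$ as largely open. For their folded regime they ask for the end-to-end exponent, whether the range is a ball, where its centre lies, and how $\log Z_N$ fluctuates [TW, §2.5]. We answer these questions at fixed temperature. To my knowledge, even the existence of the free energy was not known there.

### New results

**Theorem 1 (sharp transition).** Suppose $\mathbb E|\omega_0|^\alpha<\infty$ for some $\alpha>d$, and fix $\beta>0$. The limit $F(h)=\lim N^{-1}\log Z_N$ exists a.s. and is deterministic. There is $h_c\in(0,\infty)$ such that:

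(a) If $h<h_c$, then $F(h)>0$, and a.s. $\mathbf P_N(|R_N|\ge cN)\to1$ for some $c>0$.

(b) If $h>h_c$, then a.s. $\log Z_N\sim-\chi_N$, and $\mathbf P_N(\min_z|R_N\triangle B_z|\le\varepsilon r^d)\to1$ for every $\varepsilon>0$.

For a nearest-neighbour path $\gamma$ with $n$ steps and range $R(\gamma)$, put $p(\gamma)=(2d)^{-n}$. Its *weight* is $Z(\gamma)=p(\gamma)e^{V(R(\gamma))}$, and $Z(\mathcal F)$ is the total weight of a family $\mathcal F$. Let $\mathcal S_z$ be the family of finite paths from $0$ that visit $z$. Define
$$\tau(z)=-\mathbb E\log Z(\mathcal S_z),\qquad 
L_N=\begin{cases}r\asymp N^{1/4},&d=2,\\[1mm] \beta\sqrt{\dfrac{v}{d(d-2)\log r}}\asymp\dfrac{N^{d/(2d+4)}}{\sqrt{\log N}},&d\ge3.\end{cases}$$

**Theorem 2 (the folded phase).** Suppose $\omega_0$ is bounded, $\beta>0$ and $h>h_c$. Then $\tau$ is Lipschitz and $\tau(z)\ge c|z|-C$. There are deterministic numbers $c_N$ such that the following hold.

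(a) The polymer has end-to-end fluctuations $L_N$ in the sense of [TW, Definition 2.1]. That is, for every $\varepsilon>0$ there is $\eta>0$ such that, for large $N$,
$$\mathbb P\big(\mathbf P_N(\eta L_N\le M_N\le L_N/\eta)>1-\varepsilon\big)>1-\varepsilon .$$

(b) If $d=2$, then $(\log Z_N-c_N)/L_N$ is tight and has no constant subsequential limit.

(c) If $d\ge3$, let $X_N$ maximise $\Phi(z)=\beta\omega(B_z)-\tau(z)$ over $|z|\le2N$. For every $\varepsilon>0$,
$$\mathbf P_N(|R_N\triangle B_{X_N}|\le\varepsilon r^d)\to1\quad\text{in probability}.$$
Moreover, the Prokhorov distance between the law of
$$\Big(\frac{\log Z_N-c_N}{L_N},\ \frac{X_N}{L_N}\Big)$$
and $\mathrm{Gumbel}\otimes\mu_N$ tends to $0$. Here $\mu_N$ has density proportional to $e^{-\tau_N}$, where $\tau_N(x)=\tau(\lfloor L_Nx\rfloor)/L_N$.

So for $d\ge3$ arbitrarily weak disorder changes the end-to-end exponent, although it changes neither the ball nor the leading term of $\log Z_N$.

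The mechanism is as follows. The energy of a ball fluctuates on the scale $r^{d/2}$, while moving the ball costs a constant per unit distance. The best balls differ in energy by about $r^{d/2}/\sqrt{\log r}$, and this sets the distance travelled. Similar "tadpoles" are predicted for tethered chains in random potentials [GS], and one-ball localisation is known among quenched obstacles [DX].

The same mechanism acts in the region $R_5$ of [TW], where the exponent $1/(d+2)$ is predicted for fixed $h$.

**Theorem 3.** Let $d\ge3$. Suppose instead that $\omega_0$ is centred and $\mathbb P(\pm\omega_0>t)\sim c_\pm t^{-\alpha}$, with $c_\pm>0$ and $1<\alpha<d$. Fix $h,\hat\beta>0$ and take $\beta=\hat\beta N^{-\kappa}$ with
$$\frac{d-\alpha}\alpha<\kappa<\frac{d-2}{2d+4}.$$
Then $\mathbf P_N(M_N\le AN^{1/(d+2)})\to0$ in probability for every $A$.

These parameters lie in $R_5$, and they exist when $\alpha$ is close to $d$.

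We do not treat $h=h_c$, the absence of holes in the ball, the position of the last point $S_N$, or the convergence of $\mu_N$ itself.

The main difficulty is that $V$ has both signs, so weights are neither submultiplicative nor supermultiplicative. Section 3 shows that, for $h>h_c$, paths with $k$ sites have total weight exponentially small in $k$. Section 4 transfers this bound to the many interacting strands outside the dense part of the polymer, by rewiring them into one path. Section 5 proves Theorem 1. Sections 6 and 7 separate the ball from its tail and prove Theorem 2. Section 8 proves Theorem 3.

## 2. Conventions and standard tools

The disorder is bounded, except in §5.2 and §8. Thus $|V(A)-V(A')|\le C|A\triangle A'|$. The value of the variance plays no role before §7.

We put $\ell=\log N$. *Eventually* means almost surely for all large $N$. We write $Z_N(\mathcal A)$ for the partition function restricted to $\mathcal A$. The transition operator of $S$ is $P$, and $P_A$ is its restriction to $A$. The inner vertex boundary of a cube $Q$ is $\partial Q$. It is connected because $d\ge2$.

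**(T1) Counting.** At most $e^{Ck}$ connected sets of at most $k$ sites contain a given site. Such a set meets a connected family of at most $C(1+k/s)$ cubes of a grid of side $s$. Any $n$ sites in a cube of side $s$ lie on a lattice tree in that cube with at most $Csn^{1-1/d}$ edges.

**(T2) Concentration.** If all paths in $\mathcal F$ have at most $k$ sites, then $\log Z(\mathcal F)$ is convex and $\beta\sqrt k$-Lipschitz in $\omega$. Talagrand's inequality [Ta] gives
$$\mathbb P\big(|\log Z(\mathcal F)-\mathbb E\log Z(\mathcal F)|>t\big)\le Ce^{-ct^2/k}.$$
The same holds for $\log Z(\mathcal F)-\beta\omega(B)$ if $|R(\gamma)\triangle B|\le k$ on $\mathcal F$. By a union bound, if $\mathcal F=\bigcup_{i\le n}\mathcal F_i$, then
$$\mathbb E\log Z(\mathcal F)\le\max_i\mathbb E\log Z(\mathcal F_i)+\log n+C\sqrt{k\log 2n}.$$

**(T3) Small sets.** The bound $P^t(x,y)\le Ct^{-d/2}$ and the Markov property give
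$$\mathbf P_x(R_n\subset A)\le2\exp(-cn|A|^{-2/d}).$$
By (T1), for every $C'$ there is therefore $C''$ such that the paths from $x$ with at most $k$ sites and more than $C''k^{1+2/d}$ steps have total weight at most $e^{-C'k}$.

**(T4) Porous sets.** Let $D$ be a union of cubes of a grid of large side $w$. Suppose each other grid cube has at least a fraction $\eta$ of its sites outside $A$. Then
$$\mathbf P\big(R_N\subset A,\ \#\{n\le N:S_n\notin D\}>t\big)\le2e^{-c\eta t/w^2}.$$
Indeed, by the local limit theorem, a walk started outside $D$ leaves $A$ within $w^2+1$ steps with probability at least $c\eta$.

**(T5) The ball.** For $n\le N$, we have $\mathbf P(R_n\subset B_0)\ge\exp(-n\lambda_*v^{-2/d}-Cr^{d-1})$. To see this, use the continuum eigenfunction as a test function to get $\|P_{B_0}\|\ge1-\lambda_*v^{-2/d}-Cr^{-3}$. Then let the walk go first to the maximum of the principal eigenvector of $P_{B_0}$.

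## 3. Free energy and exponential decay

Put $F=\liminf N^{-1}\mathbb E\log Z_N$ and $\theta=1-1/(8d)$.

**Lemma 3.1.** If $\mathcal F$ is a family of $n$-step paths from $0$ with at most $k$ sites, then $\mathbb E\log Z(\mathcal F)\le Fn+Ck^\theta$.

*Proof.* Use a grid of side $s=\lceil k^{1/(4d)}\rceil$. Classify the paths by their endpoint $y$ and by the union $A$ of the cubes they meet. There are at most $e^{Ck/s}$ classes. By (T2), some class $\mathcal F'$ satisfies
$$\mathbb E\log Z(\mathcal F')\ge\mathbb E\log Z(\mathcal F)-Ck^\theta.$$
Its set $A$ is deterministic, with $|A|\le Cks^{d-1}$ and diameter at most $Ck$.

Let $b=\lceil k^{7/8}\rceil$. Take a cube of $b^d$ sites $y'$, all with $|y'|\ge b$ and $|y'-y|\le Cb$. Consider the overlap
$$\sum_{i\ge1}|A\cap(A+iy')|.$$
Only the terms with $i\le Ck/b$ are nonzero, and the sum of each term over $y'$ is at most $|A|^2$. So for some $y'$ the overlap is at most $Ck^3s^{2d-2}b^{-d-1}\le Ck^{7/8}$.

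Choose one path from each of $\mathcal F',\mathcal F'+y',\dots,\mathcal F'+(j-1)y'$, and follow each by a fixed path with displacement $y'-y$. This concatenation is injective. Hence
$$\mathbb E\log Z_{j(n+|y'-y|)}\ge j\big(\mathbb E\log Z(\mathcal F')-Ck^{7/8}\big).$$
Let $j\to\infty$ and use $|\log Z_{N+1}-\log Z_N|\le C$. ∎

In particular,
$$\mathbb E\log Z_N\le FN+CN^\theta.\tag{3.1}$$
So the liminf is a limit, and $N^{-1}\log Z_N\to F$ a.s. by (T2). The function $F(h)$ is nonincreasing and $1$-Lipschitz. It is nonnegative, as one sees by confining the walk to a large fixed box. It vanishes for $h\ge\beta\|\omega_0\|_\infty$. Define $h_c=\inf\{h:F(h)=0\}$.

**Lemma 3.2.** $h_c>0$.

*Proof.* Take $h=0$ and $N$ even. Call $i<N/2$ *free* if $S_{2i+2}-S_{2i}=e_1+e_2$ and no $S_{2j}$ with $j\le N/2$, $j\ne i,i+1$, is adjacent to $S_{2i}+e_1$ or $S_{2i}+e_2$.

Each $i$ is free with probability at least $c/\ell^2$. Indeed, it suffices that the past and the future each take two prescribed steps and then avoid $S_{2i}+[-1,2]^d$.

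Condition on the positions at all even times and at all non-free odd times. At each free index the walk then chooses uniformly between two sites. These choices are independent, and the sites are not otherwise visited. Jensen's inequality gives
$$\mathbb E\log Z_N\ge\frac{cN}{\ell^2}\,\mathbb E\log\frac{e^{\beta\omega_{e_1}}+e^{\beta\omega_{e_2}}}2\ge\frac{c'N}{\ell^2}.$$
By (3.1), $F(0)>0$. ∎

From now on $h>h_c$ and $\delta=h-h_c$, so $0<\delta<h$. Let $G_k(x)$ be the total weight of the paths from $x$, of any length, with exactly $k$ sites.

**Lemma 3.3.** For $\varepsilon>0$, the variable $\Xi_\varepsilon=\sup_k\big(\log G_k(0)+(\delta-\varepsilon)k\big)_+$ has an exponential tail. Consequently, eventually,
$$G_k(x)\le e^{-(\delta-\varepsilon)k+\ell^2}\qquad\text{for all }k\ge1,\ |x|\le N.\tag{3.2}$$

*Proof.* Apply Lemma 3.1 at $h_c$, where $F=0$, to each length $n\le Ck^2$. Longer paths are negligible by (T3). By (T2), $\mathbb E\log G_k\le Ck^\theta$ at $h_c$. Passing from $h_c$ to $h$ multiplies $G_k$ by $e^{-\delta k}$. Now apply (T2) with deviation $t+\varepsilon k/2$ and sum over $k$. The bound (3.2) follows by Borel–Cantelli. ∎

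## 4. The cost of sites outside the core

By (3.2) there is $C_0=C_0(d,h,\delta)$ such that eventually
$$Z_N(|R_N|>C_0r^d)\le e^{-2\chi_N}.\tag{4.1}$$

Let $T$ be the power of two in $[r^{1/4},2r^{1/4})$. Consider an $N$-step path from $0$ whose range $R$ has at most $C_0r^d$ sites. Its *core* $D_0$ is the union of the dyadic cubes $Q$ of side $T$ with $|Q\setminus R|\le|Q|/T$. We have $|D_0|\le2C_0r^d$, and there are at most $\exp(r^{d-1/4})$ possible cores.

Given a core, define a symmetric kernel on pairs of neighbours by
$$J(x,y)=\frac1{2d}\exp\Big(\lambda-\frac{\mathbf 1_{x\notin D_0}+\mathbf 1_{y\notin D_0}}{2r}\Big).$$
Here $\lambda=\lambda(D_0)\in[0,1/r]$ is chosen so that $J$ has norm one on $\ell^2(\mathbb Z^d)$. Let $J(\gamma)$ be the product of $J$ along $\gamma$. The paths with given endpoints and given length have total $J$-weight at most one.

There is a positive function $u$ with $Ju=u$: take a subsequential limit of principal Dirichlet eigenvectors on growing boxes, normalised at $0$. Uniformly in the core,
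$$\sup_{x\sim y}|u(y)/u(x)-1|\to0\qquad(N\to\infty).\tag{4.2}$$
Indeed, these ratios are bounded, and $2dJ(x,y)\to1$ uniformly. If (4.2) failed, recentring and normalising would give in the limit a nonconstant positive harmonic function on $\mathbb Z^d$, and there is none.

The *$u$-chain* has transition probabilities $J(x,y)u(y)/u(x)$. They tend uniformly to $1/(2d)$.

**Proposition 4.1.** Eventually, for every core $D_0$ and every $m\ge r^{d-1/8}$,
$$\sum_\gamma J(\gamma)\,e^{V(R(\gamma)\setminus D_0)}\le e^{-\delta m/2}.$$
The sum is over $N$-step paths from $0$ with core $D_0$ and $|R(\gamma)\setminus D_0|=m$.

We need a count of Euler circuits.

**Lemma 4.2.** Consider a connected multigraph with labelled half-edges and positive even degrees $k_x$. The number of ways to pair the half-edges at each vertex so that a single circuit results lies between $\prod(k_x-2)!!$ and $\prod(k_x-1)!!$.

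*Proof.* The upper bound counts all pairings. For the lower bound, build a pairing step by step, keeping it extendable to an Euler circuit.

Suppose $k\ge4$ half-edges at $x$ are still unpaired. Cut an extension at its not yet fixed passages through $x$. This gives $k/2$ closed trails, which can be reassembled in any order and with any orientations. So a given half-edge may be paired with any other, except the opposite end of its own trail. This leaves $k-2$ choices. ∎

*Proof of Proposition 4.1.* We choose, in this order:

- a small $\varepsilon>0$;
- a large integer $K$;
- $n_0=\lceil5(7K)^d/\varepsilon\rceil$;
- a large power of two $w_0$.

None of these depends on $N$, and the constants $C$ below depend on none of them. Note that $|D_0|/T=o(m)$.

Write $R=R(\gamma)$. Let $\widehat R$ be the union of $R\setminus D_0$ with the boundaries of the $T$-cubes of $D_0$. It is connected and has at most $2m$ sites. In particular $R$ has diameter at most $2m$, and there are at most $e^{Cm}$ possibilities for $R\cup D_0$.

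**Step 1: choosing a scale.** The *scales* are the numbers $2^iw_0$ with $0\le i<n_0$. Call a dyadic cube $Q$ *full* if its side is a scale, it is disjoint from $D_0$, and $|Q\setminus R|\le\varepsilon|Q|$. The maximal full cubes are disjoint and have total volume at most $2m$.

For a scale $w$, let $D_w$ be the union of $D_0$ and the maximal full cubes of side at least $w$. Let $E_w$ be the set of sites outside $D_w$ within sup-distance $3Kw$ of it. A cube of side $s\ge w$ contributes at most $(7K)^ds^{d-1}w$ sites to $E_w$. Hence
$$\sum_w|E_w|\le4(7K)^dm+o(m).$$

Fix the first scale $w$ with $|E_w|\le\varepsilon m$, and write $D=D_w$, $E=E_w$ and $W=Kw$. Every dyadic $w$-cube outside $D$ has at least a fraction $\varepsilon$ of its sites outside $R\cup D_0$.

**Step 2: the full cubes.** The maximal full cubes of side $s$ are among the $s$-cubes that meet $\widehat R$. By (T1), for given $m$ there are at most $e^{Cm/w_0}$ possible sets $D\setminus D_0$, over all cores.

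Take $w_0$ large. Then this number is at most $e^{\varepsilon m}$, and by Hoeffding's inequality eventually all these sets satisfy $\omega(D\setminus D_0)\le\varepsilon m$. Put $m_1=|(R\cap D)\setminus D_0|$. Then
$$V((R\cap D)\setminus D_0)\le-hm_1+C\varepsilon m\le-\delta m_1+C\varepsilon m.\tag{4.3}$$

**Step 3: time outside $D$.** By (4.2), $J(\gamma)$ is at most $e^m$ times the probability of $\gamma$ for the $u$-chain. Since $w$ is bounded, (T4) also holds for this chain.

Apply (T4) with $A=R\cup D_0$, which determines $w$ and $D$, and sum over $A$. For a suitable constant $C_1$, the paths that spend more than
$$t_*=C_1mw^2/\varepsilon$$
time outside $D$ contribute at most $e^{-\delta m}$ to our sum. Discard them. Choose $K$ so that $t_*\le\varepsilon mW^2$.

**Step 4: choosing a grid.** Consider a grid of side $W$. Let $\mathrm{es}(x)$ be the probability that simple random walk from $x$ reaches sup-distance $W$ from the grid cube of $x$ before returning to that cube. Clearly $\mathrm{es}(x)\le1/2$. The sum of $\mathrm{es}$ over a cube is a capacity. By the Dirichlet principle with a linear cutoff, it is at most $CW^{d-2}$.

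Averaging over the $W^d$ translates of the grid, we find one for which
$$\sum_{n:\gamma_n\notin D}\mathrm{es}(\gamma_n)\le Ct_*/W^2\le C\varepsilon m.\tag{4.4}$$

Now fix $w$, $D$, $m_1$ and the grid. There are at most $e^{2\varepsilon m}$ choices. In view of (4.3), it suffices to prove, for the remaining paths with these data, that
$$\sum_\gamma J(\gamma)e^{V(R\setminus D)}\le e^{-\delta(m-m_1)+C\varepsilon m}.\tag{4.5}$$

Let $U$ be the union of the grid cubes at sup-distance more than $W$ from $D$. Then $U^c\subset D\cup E$. If a path avoids $U$, then $m-m_1\le\varepsilon m$, so the paths that avoid $U$ satisfy (4.5).

For the other paths, keep only the part from the first visit to $U$, at a site $a$, to the last visit, at a site $b$. Summing over the two discarded parts and over $a,b$ costs a factor $N^C$. We therefore fix $a$ and $b$.

Let $\Sigma$ consist of $a$, $b$ and the sites of $U$ adjacent to $U^c$. Cut the path into *pieces* at its visits to $\Sigma$. Call a piece *deep* if it meets $D$, and *shallow* otherwise. The interior of a deep piece lies in $U^c$.

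We also need a sparse graph to replace the deep pieces. Consider the $T$-cubes of $D_0$, together with the $W$-cubes of $U^c$ that are not contained in $D_0$. These cubes cover $U^c$, and none contains another. Let $H$ be the set of edges with an endpoint on the boundary of one of them.

If two of these cubes intersect or are adjacent, their boundaries are connected in $H$. Hence **the two ends of any deep piece are connected in $H$.** The $W$-cubes involved have total volume at most $3m+o(m)$, so
$$|H|+|\Sigma|\le Cm/W.\tag{4.6}$$

**Step 5: summing out the deep pieces.** We use a Gaussian moment representation, in the spirit of [BFS].

For a multiset $\mathcal M$ of unoriented pieces, let $\mathrm{Aut}(\mathcal M)$ be the product of the factorials of the multiplicities, times $2$ for each copy of a palindromic piece. Put
$$[\mathcal M]=\frac{\prod_{\pi\in\mathcal M}J(\pi)}{\mathrm{Aut}(\mathcal M)}.$$
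Regard $\mathcal M$ as a multigraph on $\Sigma$, and add an auxiliary oriented edge from $b$ to $a$. Each path from $a$ to $b$ with pieces $\mathcal M$ corresponds to exactly $\mathrm{Aut}(\mathcal M)$ single-circuit pairings.

Let $\Theta(x,y)$ be the total $J$-weight of the deep pieces from $x$ to $y$, and put $q_x=\sum_y\Theta(x,y)u(y)/u(x)$. This is the probability that the first piece of the $u$-chain from $x$ is deep. A deep piece reaches distance $W$ from the cube of $x$ before returning to it. So (4.2) gives
$$q_x\le\mathrm{es}(x)+o(1)\le2/3.$$
Since $\Theta$ is symmetric, the inequality $2\phi_x\phi_y\le\phi_x^2u(y)/u(x)+\phi_y^2u(x)/u(y)$ gives $\langle\phi,\Theta\phi\rangle\le\sum q_x\phi_x^2$. Expanding the exponential, we also have
$$\sum_{\mathcal D}[\mathcal D]\prod_x\phi_x^{\deg_{\mathcal D}(x)}=e^{\langle\phi,\Theta\phi\rangle/2},$$
where $\mathcal D$ ranges over multisets of deep pieces.

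Let $\mathcal K$ be the multiset of shallow pieces of one of our paths. Let $k_x$ be its degrees, counting the auxiliary edge. Take the $\phi_x$ to be absolute values of independent standard Gaussians. Put $\mu(k)=E\phi_x^k$, so that $\mu(k)\le(k-1)!!$, with equality for even $k$.

By Lemma 4.2, the total $J$-weight of the paths from $a$ to $b$ with shallow multiset $\mathcal K$ is at most
$$\begin{aligned}
[\mathcal K]\;E\Big[e^{\langle\phi,\Theta\phi\rangle/2}\prod_x\phi_x^{k_x}\Big]
&\le[\mathcal K]\prod_{x\in\Sigma}\mu(k_x)(1-q_x)^{-(k_x+1)/2}\\
&\le e^{C\varepsilon m}\,[\mathcal K]\prod_{x\in\Sigma}\mu(k_x).
\end{aligned}\tag{4.7}$$
The last step uses (4.4), (4.6), and the fact that $k_x$ is at most twice the number of visits to $x$.

**Step 6: rewiring.** For each such $\mathcal K$, pick one path that produces it. Replace each deep piece of that path by a path in $H$ with the same ends. Reduce the multiplicity of each edge of $H$ so used to $1$ or $2$, preserving parity. Call the resulting edges *links*, and colour them with two colours so that parallel links differ.

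The multigraph formed by $\mathcal K$, the links and the auxiliary edge is connected and has even degrees. By Lemma 4.2, its Euler circuits give at least
$$\frac1{\mathrm{Aut}(\mathcal K)}\prod_{x\in\Sigma}\frac{\mu(k_x)}{k_x+1}$$
distinct paths $\Gamma$ from $a$ to $b$ with their link steps coloured. A coloured path determines $\mathcal K$: cut its uncoloured stretches at $\Sigma$.

The shallow pieces have total length at most $t_*$, and $\sum k_x\le2t_*\le mW^2$. By (4.6), each of the following is therefore at most $\exp(Cm\log W/W)\le e^{\varepsilon m}$:

- the product $\prod_{x\in\Sigma}(k_x+1)$;
- the number of possible colourings of a given $\Gamma$;
- the ratio $\prod_{\pi\in\mathcal K}J(\pi)/p(\Gamma)$, which is at most $e^{t_*/r}(2d)^{2|H|}$.

For any of our paths $\gamma$ with shallow multiset $\mathcal K$, the sets $R(\gamma)\setminus D$ and $R(\Gamma)$ agree outside $E$, $\Sigma$ and the vertices of $H$. So they differ in at most $2\varepsilon m$ sites.

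Combining these facts with (4.7), the left side of (4.5) is at most
$$e^{C\varepsilon m}\max_{|a|\le N}\sum_{k\ge m-m_1-2\varepsilon m}G_k(a).$$
Now (3.2) gives (4.5). Taking $\varepsilon$ small completes the proof. ∎

## 5. Proof of Theorem 1

### 5.1 Bounded disorder

Put $\Delta(A)=\min_z|A\triangle B_z|$.

**Proposition 5.1.** Eventually $\log Z_N\ge-\chi_N-r^{d-1/9}$ and, for all $t\in[0,1]$,
$$\log Z_N\big(\Delta(R_N)\ge tr^d\big)\le-\chi_N-c_0t^2r^d+r^{d-1/9}.$$
The constant $c_0>0$ depends only on $d$ and on a compact subset of $(0,\infty)$ containing $h$ and $\delta$.

Given Proposition 4.1, we can follow the coarse-graining and Faber–Krahn strategy of the homogeneous theory [Bol, Sz, BC].

*Proof.* By Jensen's inequality in $\omega$ and (T5),
$$\mathbb E\log Z_N(R_N\subset B_0)\ge-\chi_N-Cr^{d-1}.$$
Then (T2) gives the lower bound.

For the upper bound, first discard the paths in (4.1). By (T1), and (T4) with $w=T$ and $\eta=1/T$, we may also discard the paths that spend more than $Cr^dT^3$ time outside their core. For large $C$ their weight is at most $e^{-2\chi_N}$. Each remaining path satisfies
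$$p(\gamma)\le J(\gamma)\exp\big(-N\lambda(D_0)+Cr^{d-1/4}\big).$$

Eventually $|\omega(Q)|\le T^{d/2}\ell$ for all dyadic $T$-cubes within reach of the walk. Hence $V(R\cap D_0)\le-h|D_0|+C\ell r^{d-1/4}$. So the remaining paths with given $D_0$ and $m=|R\setminus D_0|$ have total weight at most
$$\exp\big(-N\lambda(D_0)-h|D_0|-\delta m/2+Cr^{d-1/8}\big).\tag{5.1}$$
For $m\ge r^{d-1/8}$ this follows from Proposition 4.1. For smaller $m$ it follows from $\|J\|=1$.

We claim that
$$N\lambda(D_0)+h|D_0|\ge\chi_N+c\,\Delta(D_0)^2/r^d-Cr^{d-1/4}.\tag{5.2}$$
We may assume $\lambda\le C/r^2$, since otherwise the claim is trivial. Put $\lambda'=\lambda+r^{-3}$. By the definition of $\lambda$, there is a finitely supported $f\ge0$ with $\|f\|_2=1$ and
$$\langle f,Pf\rangle\ge e^{-\lambda'}\big(1+\|f\mathbf 1_{D_0^c}\|_2^2/r\big).$$
Thus $\langle f,(1-P)f\rangle\le\lambda'$ and $\|f\mathbf 1_{D_0^c}\|_2^2\le C/r$.

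Let $g=(f-r^{-d/2-1/4})_+$. Its support has at most $Cr^{d-1/2}$ sites outside $D_0$, and $\|f-g\|_2\le Cr^{-1/4}$. Its multilinear interpolation $\bar g$ satisfies
$$\frac1{2d}\int|\nabla\bar g|^2\le\lambda',\qquad\|\bar g\|_2\ge1-Cr^{-1/4}.$$
It vanishes outside $\Omega=(D_0\cup\operatorname{supp}g)+(-1,1)^d$. Since $D_0$ is a union of $T$-cubes, $\Omega$ differs from $D_0+[0,1)^d$ by volume at most $Cr^{d-1/4}$. Writing $\lambda_1(\Omega)$ for the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in $\Omega$, we get
$$N\lambda+h|D_0|\ge N\lambda_1(\Omega)+h|\Omega|-Cr^{d-1/4}.$$

The quantitative Faber–Krahn inequality [BDV] states that
$$|\Omega|^{2/d}\lambda_1(\Omega)\ge\lambda_*+c\inf_B\big(|\Omega\triangle B|/|\Omega|\big)^2,$$
where $B$ ranges over balls of volume $|\Omega|$. Also $N\lambda_*s^{-2/d}+hs\ge\chi_N+c(s-v)^2/r^d$ for $s\le Cr^d$. Together these prove (5.2).

Finally, $\Delta(R)\le\Delta(D_0)+m+Cr^{d-1/4}$ and $m\le C_0r^d$. Insert (5.2) in (5.1), and sum over $D_0$ and $m$. ∎

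### 5.2 General disorder

We use Martin's theorem on greedy lattice animals [Ma]. For i.i.d. $X_x\ge0$, almost surely
$$\limsup_{k\to\infty}\frac1k\max_AX(A)\le C_d\int_0^\infty\mathbb P(X_0>t)^{1/d}\,dt,\tag{5.3}$$
where $A$ ranges over connected sets of $k$ sites containing $0$. For $\alpha>d$ the integral is at most $C_\alpha\|X_0\|_\alpha$.

Let $\omega_x^{(j)}=\mathbb E[\omega_x\mid(\omega_x\wedge j)\vee(-j)]$. These variables are bounded, centred and nonconstant. They form a martingale that converges to $\omega_x$ in $L^\alpha$.

Apply (5.3) to $|\omega-\omega^{(j)}|$. We obtain numbers $\varepsilon_j\to0$ and a.s. finite $C_j$ such that, for all $N$ and all events $\mathcal A$,
$$e^{-C_j}Z_N^{(j),\,h+\varepsilon_j}(\mathcal A)\le Z_N(\mathcal A)\le e^{C_j}Z_N^{(j),\,h-\varepsilon_j}(\mathcal A).\tag{5.4}$$
The superscripts indicate the disorder and the field.

Each $F^{(j)}$ is $1$-Lipschitz, so $F$ exists, and $h_c=\inf\{h:F(h)=0\}$ satisfies $|h_c-h_c^{(j)}|\le\varepsilon_j$. By conditional Jensen, $F^{(j)}$ increases with $j$. Lemma 3.2 now gives $0<h_c<\infty$.

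If $h<h_c$, then $F(h)>0$, while (5.3) gives $Z_N(|R_N|\le cN)\le e^{CcN}$ eventually. For small $c$ this proves (a).

If $h>h_c$, apply Proposition 5.1 to both sides of (5.4). Changing $h$ by $\varepsilon_j$ changes $v$ and $\chi_N$ by $O(\varepsilon_jr^d)$, and $c_0$ does not depend on $j$ for large $j$. Letting $j\to\infty$ proves (b). ∎

## 6. Separating the ball from its tail

The disorder is again bounded. Put $\sigma=1/40$ and
$$\mathcal A_z=\{|R_N\triangle B_z|\le r^{d-2\sigma}\}.$$
By Proposition 5.1, a.s.
$$\mathbf P_N\Big(\bigcup_{|z|\le2N}\mathcal A_z\Big)\to1.\tag{6.1}$$
The error term in Proposition 5.1 is much larger than $L_N$. We now compare different centres $z$ with far greater precision.

### Tails

A shortest path gives $Z(\mathcal S_z)\ge e^{-C(|z|+1)}$. Every path in $\mathcal S_z$ has more than $|z|$ sites, so Lemma 3.3 gives $\tau(z)\ge\delta|z|/2-C$. Inserting a step to a neighbour and back at the first visit to $z$ shows that $\tau$ is Lipschitz.

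Let $k_z=C_2(|z|+1)$. Let $\mathcal S_z^*\subset\mathcal S_z$ consist of the paths with at most $k_z$ sites and at most $C_3k_z^{1+2/d}$ steps. Choose $C_2$ large, and then $C_3$ large.

By (T3), the restriction on the number of steps loses at most a factor $2$. The restriction on the number of sites loses at most a factor $1+C\exp(\Xi_{\delta/2})$. Hence
$$\mathbb E\log Z(\mathcal S_z^*)=-\tau(z)+O(1).\tag{6.2}$$

### Heads

Let $\Lambda_z=z+[-4r,4r]^d$. Let $\mathcal H_z(n,t)$ be the family of $n$-step loops from $z$ to $z$ in $\Lambda_z$ with $|R\triangle B_z|\le t$. Put
$$N'=2\lfloor N/2\rfloor,\qquad Y_z=\log Z(\mathcal H_z(N',r^{d-\sigma})),\qquad b_N=\mathbb EY_0 .$$
By (T2), eventually
$$\max_{|z|\le2N}|Y_z-b_N-\beta\omega(B_z)|\le\ell\,r^{(d-\sigma)/2}=o(L_N).\tag{6.3}$$

**Lemma 6.1.** For even $n$ and large $N$:

(i) If $n\le N+r^d$, then $\log Z(\mathcal H_z(n,\frac12r^{d-\sigma}))\le Y_z+C|N-n|/r^2+Cr$.

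(ii) If $N/2\le n\le N$, then $\log Z(\mathcal H_z(n,\infty))\ge Y_z-C(N-n)/r^2-Cr$.

*Proof.* Loops that first tour a spanning tree of $B_z$ and then stay in $B_z$ show that $Y_z\ge-Cr^d$. This proves (i) for $n<N/2$.

*Shortening from $n$ to $n'\ge N/2$.* Let $b$ be the least even integer above $8dr$. Divide the loop into disjoint time windows of $n-n'+b$ steps. Since $|\Lambda_z|\le CN/r^2$, some window contains at most $C(n-n'+b)/r^2$ first visits. Replace it by a fixed $b$-step path in $\Lambda_z$ with the same ends.

The range changes in at most $C(n-n')/r^2+Cr$ sites. Given the image and the window, the preimages have total $p$-weight at most $(2d)^b$ times that of the image. This proves (ii), and (i) for $n>N'$.

*Lengthening from $n\ge N/2$ to $N'$.* For large $C_4$, the loops whose range $A$ has $\|P_A\|<e^{-C_4/r^2}$ have total weight at most $e^{Cr^d-C_4N/(2r^2)}\le e^{Y_z}$.

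For any other range $A$, taking the trace gives a site $x=x(A)$ with
$$P_A^{N'-n}(x,x)\ge|A|^{-1}e^{-C_4(N'-n)/r^2}.$$
At the first visit to $x$, insert any loop in $A$ of length $N'-n$. This is injective and preserves the range, which proves the rest of (i). ∎

### Factorisation

**Proposition 6.2.** For every $\varepsilon>0$, eventually:
$$\log Z_N(\mathcal A_z)\le Y_z-\tau(z)+\varepsilon|z|+C_\varepsilon r\qquad(|z|\le2N),\tag{6.4}$$
$$\log Z_N(\mathcal A_z,\ M_N\ge s)\le Y_z-\delta s/3+Cr\qquad(|z|\le2N,\ s\ge0),\tag{6.5}$$
$$\log Z_N\ge Y_z-\tau(z)-\varepsilon|z|-C_\varepsilon r\qquad(|z|\le r^{d/2}).\tag{6.6}$$

*Proof.* It suffices to prove these bounds for small $\varepsilon$, with $C\varepsilon|z|$ in place of $\varepsilon|z|$.

**Lower bound.** Take $\lceil1/\varepsilon\rceil$ vectors $y$, with $|y|\le C_\varepsilon r$, such that the boxes $\Lambda_{z+y}$ are disjoint. Every path in $\mathcal S_z^*$ has at most $\varepsilon k_z$ sites in one of these boxes. Classify the paths by such a $y$ and by their length $n$. Take the class with the largest expected log-weight, and translate it by $-y$.

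We obtain a deterministic family of $n$-step paths from $-y$ that visit $z-y$ and have at most $\varepsilon k_z$ sites in $\Lambda_z$. By (6.2) and (T2), its log-weight is eventually at least $-\tau(z)-C\ell\sqrt{k_z}$.

Prefix a fixed path from $0$ to $-y$. At the first later visit to $z-y$, insert a fixed path to $z$, a loop from $\mathcal H_z(n',\infty)$, and a fixed path back. Choose the even number $n'$ so that the total length is $N$ or $N-1$. Since $|z|\le r^{d/2}$, we have $N-n'\le Ck_zr+C_\varepsilon r$.

This construction is injective. The links and overlaps cost a factor at most $e^{C\varepsilon k_z+C_\varepsilon r}$. Lemma 6.1(ii) gives (6.6).

**Upper bounds, step 1: a sparse shell.** Let $\gamma\in\mathcal A_z$ have range $R$, and write $\|x\|=|x-z|_\infty$. Put
$$\rho_j=\lfloor r/(3j^2)\rfloor,\quad s_1=\lfloor4r\rfloor,\quad s_{j+1}=s_j-3\rho_j,\quad m_j=r+\#\{x\in R:\|x\|>s_j\}.$$
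All $s_j$ exceed $2r$. Let $j$ be the first index with $m_{j+1}\le(1+\varepsilon)m_j$, and put $m=m_j$. Then $j\le C_\varepsilon\log(2m/r)$, so $\rho_j\ge r/\ell^3$.

The shell $s_{j+1}<\|x\|\le s_j$ contains at most $\varepsilon m$ sites of $R$. Choose a sphere $\|x\|=s'$ in its inner third and a sphere $\|x\|=s''$ in its outer third, each containing at most $m/\rho_j$ sites of $R$.

Cut $\gamma$ alternately into *outer* pieces, run until $\|x\|\le s'$, and *inner* pieces, run until $\|x\|\ge s''$. Stop at time $N$. We begin and end with an outer piece, possibly of length zero. Let $\nu\ge1$ be the number of inner pieces, and $t$ the total length of the outer pieces.

**Step 2: rewiring.** By (T1), the site $z$ and the ends of the inner pieces lie on a tree $\mathcal T\subset\Lambda_z$ with
$$|\mathcal T|\le Cr(j^2m/r)^{1-1/d}\le\varepsilon m+C_\varepsilon r.$$
Any even set of vertices of a tree is the set of odd-degree vertices of some subgraph. So, using each edge of $\mathcal T$ once or twice, Euler's theorem gives two paths:

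- a loop $\Gamma^{\rm in}$ at $z$, made of $\mathcal T$ and the inner pieces;
- a path $\Gamma^{\rm out}\in\mathcal S_z$, made of $\mathcal T$ and the outer pieces.

Let $k=|R(\Gamma^{\rm out})|$ and $\mathcal E_k=\varepsilon k+C_\varepsilon r$. Then
$$m-r\le k\le3r^{d-2\sigma},\qquad k>|z|,\qquad M_N\le k+4dr.$$
The two new ranges overlap only in the shell and on $\mathcal T$. Therefore
$$Z(\gamma)\le e^{C\mathcal E_k}Z(\Gamma^{\rm in})Z(\Gamma^{\rm out}).$$

Each piece is a subpath, possibly reversed, of one of the new paths. So for given $\nu$, the map $\gamma\mapsto(\Gamma^{\rm in},\Gamma^{\rm out})$ is at most $e^{C\ell\nu}$-to-one.

The loop $\Gamma^{\rm in}$ has length $N-t+O(|\mathcal T|)$, and Lemma 6.1(i) applies to it. For given $k$ and $t$, the possible loops thus have total weight at most $\exp(Y_z+Ct/r^2+C\mathcal E_k)$.

**Step 3: summation.** Put $q=\nu+t/r^2$. Let $G_k^z$ be the weight of the paths in $\mathcal S_z$ with $k$ sites. By step 2, the paths with given $k$ and with $q\le\mathcal E_k/\ell$ contribute at most $e^{Y_z+C\mathcal E_k}G_k^z$.

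For $q>\mathcal E_k/\ell$ we sum over the outer pieces directly. Their starting points, their lengths and the set $A=R(\Gamma^{\rm out})$ can be chosen in at most $e^{C\ell\nu+Ck}$ ways.

By (T3), a piece of length $t_i$ stays in $A$ with probability at most $2\exp(-ct_ik^{-2/d})$. Each of the $\nu-1$ middle outer pieces also travels a distance at least $r/\ell^3$. This has probability at most $C\exp(-cr^2/(\ell^6t_i))$. Taking the geometric mean, a middle piece has probability at most
$$C\exp\big(-ct_ik^{-2/d}-cr\ell^{-3}k^{-1/d}\big).$$
Since $k\le3r^{d-2\sigma}$, the product over all outer pieces is at most $C^\nu\exp(-r^{\sigma/d}(q-1))$.

Apart from $e^{Y_z}$, all the other factors amount to at most $e^{C_\varepsilon\ell q}$. Since $q>\mathcal E_k/\ell$, these paths contribute at most $e^{Y_z-\ell k}$ for large $N$.

Altogether, the paths in $\mathcal A_z$ with given $k$ have weight at most
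$$e^{Y_z}\big(e^{C\varepsilon k+C_\varepsilon r}G_k^z+e^{-\ell k}\big).$$
Summing over $k\ge s-4dr$ and using (3.2) gives (6.5).

For (6.4), sum over $k>|z|$. By (6.2) and (T2), eventually $\sum_{k\le k_z}G_k^z\le\exp(-\tau(z)+C\ell\sqrt{k_z})$. For $k>k_z$ use (3.2), noting that $\delta k_z/3\ge\tau(z)$ when $C_2$ is large. ∎

## 7. Proof of Theorem 2

### Gaussian approximation

Let $\mathcal W$ be white noise on $\mathbb R^d$. Let $\xi(x)$ be $v^{-1/2}$ times the $\mathcal W$-mass of the Euclidean ball with centre $rx$ and radius $r$. The law of the stationary field $\xi$ does not depend on $N$. Its covariance is $1-c|x|_2+o(|x|_2)$ near $0$, is less than $1$ for $x\ne0$, and vanishes for $|x|_2\ge2$.

For each $N$ we can couple $\omega$ and $\mathcal W$ so that, with probability tending to one,
$$\max_{|z|\le2N}\ \sup_{x\in z+[0,1]^d}|v^{-1/2}\omega(B_z)-\xi(x/r)|\le r^{-1/9}.\tag{7.1}$$

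To do so, divide $\mathbb Z^d$ into cubes $Q$ of side $\lceil r^{3/4}\rceil$. By [KMT], $\omega(Q)$ can be coupled with $\mathcal W(Q+[0,1)^d)$ so that their difference exceeds $C\log|Q|+t$ with probability at most $Ce^{-ct}$. Do this independently in each cube.

A ball contains $O(r^{d/4})$ whole cubes, which contribute an error $O(r^{d/4}\ell^2)$. The rest of the ball has volume $O(r^{d-1/4})$, and contributes $O(r^{d/2-1/8}\ell)$ to either field. By Dudley's bound and Gaussian concentration, the oscillation of $\xi$ on cubes of side $1/r$ is $O(r^{-1/2}\ell)$. All these bounds hold simultaneously for $|z|\le2N$ with probability tending to one. This proves (7.1).

### The case d = 2

By (7.1) and the Gaussian tail of the maximum of $\xi$ on a unit cube, the variables
$$r^{-1}\max_{|z|\le2N}\big(\beta\omega(B_z)-c|z|\big)$$
are tight for every $c>0$. So (6.1), (6.3) and (6.4) give $\log Z_N\le b_N+O_{\mathbb P}(r)$.

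By (6.6), $\log Z_N\ge b_N+\beta\omega(B_0)-Cr$. Since $\omega(B_0)/r$ has a nondegenerate Gaussian limit, $(\log Z_N-b_N)/r$ is tight, and each of its subsequential limits is unbounded above. This proves (b).

Averaging (6.4) and (6.5) gives
$$\log Z_N(\mathcal A_z,\ M_N\ge s)\le Y_z-c|z|-\delta s/6+Cr.$$
With $s=Ar$ and $A$ large, this gives the upper bound in (a). The lower bound holds because $M_N\ge r/2$ on every $\mathcal A_z$.

### The case d ≥ 3

The Pickands-type theorem for Gaussian fields [QW, CL] applies to $\xi$. It gives $C_*>0$ such that, for each fixed cube $Q$,
$$\mathbb P\big(\max_Q\xi>u\big)\sim C_*|Q|\,u^{2d-1}e^{-u^2/2}\qquad(u\to\infty).\tag{7.2}$$

Put $\mathcal L=L_N/r\to\infty$ and $a_N=\sqrt{d(d-2)\log r}$. Let $u_N$ be the large solution of $C_*\mathcal L^du^{2d-1}e^{-u^2/2}=1$. Then $u_N\sim a_N$. Define
$$\zeta_N(x)=a_N\big(\xi(\mathcal Lx)-u_N\big).$$
Since $\beta\sqrt v=a_NL_N$, (7.1) gives, uniformly for $z=\lfloor L_Nx\rfloor$ with $|z|\le2N$,
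$$\Phi(z)/L_N=a_Nu_N+\zeta_N(x)-\tau_N(x)+o(1).\tag{7.3}$$

We need three properties of $\zeta_N$.

**(E1)** The maxima of $\zeta_N$ over boxes with disjoint interiors are asymptotically independent, and $\mathbb P(\max_I\zeta_N\le t)\to\exp(-|I|e^{-t})$.

To see this, tile $\mathcal LI$ by cubes of side $s$, separated by corridors of width $2$. The maxima over these cubes are independent. By (7.2), the corridors contain an exceedance with limiting probability $O(1/s)$. Apply (7.2) to the cubes and let $s\to\infty$.

**(E2)** For each $\eta>0$, the variables $\sup_x(\zeta_N(x)-\eta|x|)$ are tight.

Indeed, for a unit box $I$ and $t\ge0$, (7.2) and a union bound give $\mathbb P(\max_I\zeta_N>t)\le Ce^{-t/2}$.

**(E3)** Fix $A,\varepsilon,\eta>0$. With probability at least $1-C_A\eta^d-o(1)$, there is no pair $x,x'$ with
$$|x|\le A,\qquad\varepsilon/\mathcal L\le|x-x'|\le\eta,\qquad\zeta_N(x),\,\zeta_N(x')\ge-A.$$

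Here we work in the coordinates of $\xi$. Pairs of unit cubes at distance at least $2$ are independent, and contribute at most $C_A\eta^d$ by (7.2). For the closer pairs, $\xi(y)+\xi(y')$ has variance at most $4-c_\varepsilon$. By the Borell–TIS inequality, they contribute at most $C\mathcal L^de^{-(1+c'_\varepsilon)u_N^2/2}\to0$.

**The limit law.** Every subsequence has a further subsequence along which $\tau_N$ converges locally uniformly to a Lipschitz function $\tau_\infty\ge\delta|x|/2$. Approximate $\tau_\infty$ by step functions and use (E1) and (E2). The maxima of $\zeta_N-\tau_N$ over boxes, and over their complements, then converge jointly to those of a Poisson process with intensity
$$e^{-\tau_\infty(x)}\,dx\;e^{-t}\,dt.$$

This process has a unique highest point. Its position has density proportional to $e^{-\tau_\infty}$. Its height is independent of its position, and equals $\log\int e^{-\tau_\infty}$ plus a standard Gumbel variable. Set
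$$c_N=b_N+L_N\Big(a_Nu_N+\log\int e^{-\tau_N}\Big).$$
By (7.3), the distributional statement in (c) holds with $b_N+\Phi(X_N)$ in place of $\log Z_N$.

In particular $X_N/L_N$ is tight, so $|X_N|\le r^{d/2}$ with probability tending to one. Since $r=o(L_N)$, (6.3), (6.4) and (6.6) give
$$\log Z_N\ge b_N+\Phi(X_N)-o_{\mathbb P}(L_N),\qquad\log Z_N(\mathcal A_z)\le b_N+\Phi(z)+o(L_N+|z|).\tag{7.4}$$
Large values of $|z|/L_N$ are controlled by (E2). Together with (6.1), this yields
$$\log Z_N=b_N+\Phi(X_N)+o_{\mathbb P}(L_N),$$
which proves the distributional statement in (c).

**Localisation.** Fix $\eta'>0$. By (7.4) and (E2), the union of the events $\mathcal A_z$ with $\Phi(z)<\Phi(X_N)-\eta'L_N$ has $\mathbf P_N$-probability tending to $0$ in probability.

The Poisson process has a gap below its highest point. So, given $\eta>0$, for small $\eta'$ all the remaining $z$ lie within $\eta L_N$ of $X_N$, with probability close to one. By (E3) with $\eta$ small, they then lie within $\varepsilon r$ of $X_N$, again with probability close to one. For such $z$ we have $|B_z\triangle B_{X_N}|\le C\varepsilon r^d$. This completes (c).

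**End-to-end distance.** For these $z$, we have $M_N\ge|X_N|-Cr$ on $\mathcal A_z$. The measures $\mu_N$ have uniformly bounded densities, so the lower bound in (a) follows. Also $Y_z\le\log Z_N+O_{\mathbb P}(L_N)$ for these $z$. Hence (6.5), with $s=AL_N$ and $A$ large, gives the upper bound. ∎

## 8. Proof of Theorem 3

Let $\Lambda=[-Ar,Ar]^d\cap\mathbb Z^d$ with $A\ge1$, and put $n=|\Lambda|$ and $f(\omega)=\log Z_N(R_N\subset\Lambda)$. The upper bound on $\kappa$ says that $\beta\sqrt n\gg r$. We first show that $f$ is not concentrated on the scale $r$, using the perturbation method of Chatterjee [Ch].

We have $\partial f/\partial\omega_x=\beta\pi_x$, where $\pi_x=\mathbf P_N(x\in R_N\mid R_N\subset\Lambda)$. With probability tending to one, $\beta\sum_\Lambda|\omega_x|\le r^d$. On that event $f\ge-Cr^d$ by (T5), while by (T1) and (T3) the paths with at most $cr^d$ sites are negligible for small $c$. Hence $\sum\pi_x\ge cn$. So for a large constant $K$, with probability tending to one,
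$$\sum_{x\in\Lambda}\pi_x\mathbf 1_{\omega_x\le K}\ge cn/2.\tag{8.1}$$

Let $\omega^0=\omega$. To obtain $\omega^{j+1}$ from $\omega^j$, replace each coordinate in $\Lambda$, independently with probability $\varepsilon/\sqrt n$, by its maximum with a fresh copy of $\omega_0$.

Fix $m$. For $j\le m$, the one-site law of $\omega^j$ has density $1+O_m(\varepsilon/\sqrt n)$ with respect to that of $\omega$. So the chi-square distance between the two product laws is $O_m(\varepsilon^2)$. Thus their total variation distance is at most $C_m\varepsilon$, and (8.1) holds for $\omega^j$ with probability tending to one.

By convexity, with $\pi$ evaluated at $\omega^j$,
$$f(\omega^{j+1})-f(\omega^j)\ge\beta\sum_x\pi_x\min(1,\omega_x^{j+1}-\omega_x^j).$$
On (8.1), the sum has conditional mean at least $c\varepsilon\sqrt n$, and its conditional variance is at most its mean. So these increments are much larger than $r$, with probability tending to one.

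For any deterministic intervals $I_N$ of length $O(r)$, it follows that
$$\limsup_N\mathbb P(f\in I_N)\le1/m+C_m\varepsilon.$$
Letting $\varepsilon\to0$ and then $m\to\infty$, we get $\mathbb P(f\in I_N)\to0$.

Now take $m$ disjoint translates of $\Lambda$ within distance $O(r)$ of $0$, the first being $\Lambda$. They give i.i.d. copies $f=f_1,\dots,f_m$. By what we just proved, $|f_i-f_j|/r\to\infty$ in probability for $i\ne j$. So, by symmetry, for every $A'>0$,
$$\mathbb P\big(\max_if_i-f>A'r\big)\to1-1/m.\tag{8.2}$$

To a path counted by $f_i$, prefix a fixed path of $O(r)$ steps from $0$, and delete the same number of final steps. The range changes only within a connected set of $O(r)$ sites containing $0$.

Choose $\vartheta<\alpha/d$ close to $\alpha/d$. With probability tending to one, $|\omega_x|\le r^{d/\alpha}\ell$ at all sites within distance $O(r)$ of $0$. Applying (5.3) to $|\omega|^\vartheta$, the disorder energy changes by at most
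$$C\beta\,r\,(r^{d/\alpha}\ell)^{1-\vartheta}=o(r),$$
because $\kappa>(d-\alpha)/\alpha$. Hence $\log Z_N\ge\max_if_i-C_mr$ with probability tending to one.

By (8.2), and since $m$ is arbitrary, $\mathbf P_N(R_N\subset\Lambda)=e^f/Z_N\to0$ in probability. ∎

## References

- [BC] N. Berestycki, R. Cerf, The random walk penalised by its range in dimensions $d\ge3$, *Ann. H. Lebesgue* 4 (2021).
- [BDV] L. Brasco, G. De Philippis, B. Velichkov, Faber–Krahn inequalities in sharp quantitative form, *Duke Math. J.* 164 (2015).
- [BFS] D. Brydges, J. Fröhlich, T. Spencer, The random walk representation of classical spin systems and correlation inequalities, *Comm. Math. Phys.* 83 (1982).
- [BHTW] Q. Berger, C.-H. Huang, N. Torri, R. Wei, One-dimensional polymers in random environments: stretching vs. folding, *Electron. J. Probab.* 27 (2022).
- [Bol] E. Bolthausen, Localization of a two-dimensional random walk with an attractive path interaction, *Ann. Probab.* 22 (1994).
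- [Bou] N. Bouchot, Scaling limit of a one-dimensional polymer in a repulsive i.i.d. environment, *Electron. J. Probab.* 29 (2024).
- [BTW] Q. Berger, N. Torri, R. Wei, Non-directed polymers in heavy-tail random environment in dimension $d\ge2$, *Electron. J. Probab.* 27 (2022).
- [Ch] S. Chatterjee, A general method for lower bounds on fluctuations of random variables, *Ann. Probab.* 47 (2019).
- [CL] H. P. Chan, T. L. Lai, Maxima of asymptotically Gaussian random fields and moderate deviation approximations to boundary crossing probabilities of sums of random variables with multidimensional indices, *Ann. Probab.* 34 (2006).
- [DFSX] J. Ding, R. Fukushima, R. Sun, C. Xu, Geometry of the random walk range conditioned on survival among Bernoulli obstacles, *Probab. Theory Related Fields* 177 (2020).
- [DV] M. Donsker, S. R. S. Varadhan, On the number of distinct sites visited by a random walk, *Comm. Pure Appl. Math.* 32 (1979).
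- [DX] J. Ding, C. Xu, Localization for random walks among random obstacles in a single Euclidean ball, arXiv:1807.08168.
- [GS] Y. Goldschmidt, Y. Shiferaw, Polymers with self-avoiding interaction in random media: a localization-delocalization transition, arXiv:cond-mat/0207505.
- [Hu] C.-H. Huang, The scaling limits for Wiener sausages in random environments, arXiv:1902.04930.
- [KMT] J. Komlós, P. Major, G. Tusnády, An approximation of partial sums of independent RV's, and the sample DF, I and II, *Z. Wahrsch. Verw. Gebiete* 32 (1975) and 34 (1976).
- [Ma] J. Martin, Linear growth for greedy lattice animals, *Stochastic Process. Appl.* 98 (2002).
- [QW] C. Qualls, H. Watanabe, Asymptotic properties of Gaussian random fields, *Trans. Amer. Math. Soc.* 177 (1973).
- [Sz] A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media*, Springer, 1998.
- [Ta] M. Talagrand, A new look at independence, *Ann. Probab.* 24 (1996).
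- [TW] N. Torri, R. Wei, Non-directed polymers in random environments with range penalties: the high-dimensional case, arXiv:2509.17319.
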